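\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Rv}{\mathfrak{R}}
\newcommand{\Dt}{\mathcal{D}^{\perp}}
\newcommand{\Dl}{\mathcal{D}^{\shortparallel}}
\newcommand{\Wt}{\mathcal{W}^{\perp}}
\newcommand{\Wl}{\mathcal{W}^{\shortparallel}}
\newcommand{\Sch}{\mathcal{S}(\mathbb{R}^{d})}
\newcommand{\Fp}{F^{\mathrm{p}}}
\newcommand{\Fs}{F^{\mathrm{s}}}

\begin{document}

\title[Weighted Radon transforms of vector fields: a short proof]
{A short proof of the inversion formulas for weighted Radon transforms
of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kunyansky, McDugald and Shearer found explicit formulas that recover a
Schwartz vector field on $\mathbb{R}^{d}$ from its unweighted and linearly
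weighted Radon transforms of a single type, transversal or longitudinal.
Their proof takes Radon transforms of the potential and solenoidal parts of
the field. These parts decay slowly, so their unweighted transforms require
special estimates, and their weighted transforms diverge in general.

We prove the same formulas, under the same hypotheses and for every
$d\geq2$, without transforming either part. Two pointwise identities between
Schwartz functions are integrated over a hyperplane, each against a constant
and against a linear weight. Integration by parts and the classical inversion
formulas for the scalar Radon transform and the Laplacian do the rest.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the recovery of a vector field $F$ from the integrals over
hyperplanes of its normal component alone, or of its tangential components
alone. Neither set of integrals determines $F$. Kunyansky, McDugald and
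Shearer~\cite{KMS} showed that either set suffices once it is supplemented by
integrals of the same type with linear weights, and they gave explicit
reconstruction formulas. The tangential case models a measurement scheme in
magnetoacoustoelectric tomography. For the corresponding problems with
integration over lines, see~\cite{Shar,Mishra}.

The proof in~\cite{KMS} analyzes the transforms of the potential part $\Fp$
and the solenoidal part $\Fs$ of the field separately. It first needs decay
estimates for these parts and their derivatives, so that the transforms exist
(Theorem~1 and Lemma~8 there). Next it identifies the transforms of the two
parts, using a flux computation over expanding domains (Propositions~4 and~7).
Finally, since the weighted transforms of $\Fp$ and $\Fs$ need not converge,
the weighted longitudinal data are differentiated before they are split, and
the pieces are differentiated again and reassembled (Section~4.2 there).
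Later work also rests on decompositions of the field. Svetov and
Polyakova~\cite{SP} use a more detailed one for $d=3$. Abhishek, Mishra and
Thakkar~\cite{AMT} extend the scheme of~\cite{KMS} to symmetric tensor fields,
using a decomposition theorem in spaces of Sobolev type.

Below we prove both main theorems of~\cite{KMS} without any of these three
steps. The formulas involve the two parts of $F$ only through the Schwartz
functions
\[
\Phi=\operatorname{div}F\qquad\text{and}\qquad
\Psi=\Delta\Fs=\Delta F-\nabla\Phi .
\]
Our observation is that the required relations between the transforms are just
the zeroth and first moments of these two equations over a hyperplane. The
first equation yields the transversal theorem, and the second yields the
longitudinal one. Only Schwartz functions are integrated over hyperplanes, so
no question of convergence arises.

The individual ingredients are not new. The equation
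$\Psi=\Delta F-\nabla\Phi$ appears in~\cite[Section~4.1]{KMS}, where it serves
only to show that $\Psi$ decays rapidly. Integration by parts against the
linear weight is also used in~\cite{KMS}, for derivatives of the potential.
Our proof of the transversal theorem is essentially the computation of
$\operatorname{div}((\omega_k\cdot x)F)$ in~\cite[Section~3.2]{KMS} with the
decomposition removed; the larger change is in the longitudinal theorem.
Working with the divergence, the curl and a Poisson equation for the field
itself is a known device for compactly supported planar fields. It is used
for V-line transforms by Ambartsoumian, Latifi Jebelli and Mishra~\cite{ALM},
and for circular transforms by Bhardwaj and Zamindar~\cite{BZ}.

Section~\ref{S:form} contains the definitions and the statements. The two
theorems are proved in Sections~\ref{S:trans} and~\ref{S:long}. The Appendix,
on which nothing else depends, gives a short proof of the decay estimates
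of~\cite{KMS}.

\section{Statement of the main results}\label{S:form}

\subsection{Definitions and standard facts}

Throughout, $d\geq2$, the vectors $e_1,\dots,e_d$ are the canonical basis of
$\mathbb{R}^d$, and $F=(F_1,\dots,F_d)$ is a vector field with components in
the Schwartz class $\Sch$. For each $\omega\in\mathbb{S}^{d-1}$ choose, in any
manner, an orthonormal basis $(\omega,\omega_1,\dots,\omega_{d-1})$. Expand the
point and the field in this basis:
\[
x=p\,\omega+\sum_{k=1}^{d-1}y_k\,\omega_k,\qquad
F=u\,\omega+\sum_{k=1}^{d-1}v_k\,\omega_k .
\]
Thus $y_k=\omega_k\cdot x$, and on functions of $x$ we have
$\partial_p=\omega\cdot\nabla$ and $\partial_{y_k}=\omega_k\cdot\nabla$. The
Radon transform of $h\in\Sch$ is its integral over the hyperplane
$\omega\cdot x=p$:
\[
[\R h](\omega,p)=\int_{\mathbb{R}^{d-1}}
h(p\omega+y_1\omega_1+\dots+y_{d-1}\omega_{d-1})\,dy .
\]
The same notation is used when $h$ itself depends on $\omega$. The transversal
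and longitudinal transforms of $F$, and their weighted versions, are
\[
\Dt F=\R u,\quad \Dl_kF=\R v_k,\quad
\Wt_kF=\R(y_ku),\quad \Wl_kF=\R(y_kv_k),
\]
where $k=1,\dots,d-1$. The componentwise transform
$\Rv F=(\R F_1,\dots,\R F_d)$ therefore satisfies
\begin{equation}\label{E:expand}
\Rv F=\omega\,\Dt F+\sum_{k=1}^{d-1}\omega_k\,\Dl_kF .
\end{equation}

We quote two classical facts, both of which already enter the statements of
the theorems. The first is the filtered backprojection
formula~\cite[Theorem~II.2.1]{Natt}: for $h\in\Sch$ and $\alpha<d$,
\begin{equation}\label{E:FBP}
h=\R^{-1}(\R h),\qquad
\R^{-1}\equiv\tfrac12(2\pi)^{1-d}I^{-\alpha}\R^{\#}I^{\alpha-d+1}.
\end{equation}
Here $[\R^{\#}g](x)=\int_{\mathbb{S}^{d-1}}g(\omega,\omega\cdot x)\,d\omega$,
and $I^{\beta}$ is the Fourier multiplier $|\xi|^{-\beta}$, acting in $x$ or
in $p$ as appropriate.

The second concerns the fundamental solution of the Laplacian,\footnote{The
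arXiv version of~\cite{KMS} has the misprint $4\pi^{2}$ for $4\pi^{d/2}$.}
\[
G(x)=\frac{\ln|x|}{2\pi}\quad(d=2),\qquad
G(x)=-\frac{\Gamma(d/2-1)}{4\pi^{d/2}}\,|x|^{2-d}\quad(d\geq3).
\]
It is a tempered distribution with $\Delta G=\delta$, and its gradient is the
locally integrable function $x|x|^{-d}/|\mathbb{S}^{d-1}|$
\cite[Theorem~3.3.2]{Horm}. The convolution of a tempered distribution with a
Schwartz function is smooth, and derivatives may be placed on either
factor~\cite[Theorem~7.19]{Rudin}. Hence, for $h\in\Sch$,
\begin{equation}\label{E:G}
\Delta(h\ast G)=(\Delta h)\ast G=h,\qquad (\nabla h)\ast G=h\ast\nabla G .
\end{equation}
With $\Delta$ and convolution acting on vector fields componentwise, we set,
as in~\cite{KMS},
\[
\Phi=\operatorname{div}F,\quad \varphi=\Phi\ast G,\quad
\Fp=\nabla\varphi,\quad \Fs=F-\Fp,\quad \Psi=\Delta\Fs .
\]

The only other tool is integration by parts within a hyperplane.

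\begin{lemma}\label{T:rules}
For $h\in\Sch$ and $j,k=1,\dots,d-1$,
\begin{align}
\R(\partial_ph)&=\partial_p\R h, &
\R(\partial_{y_j}h)&=0,\label{E:zero}\\
\R(y_k\,\partial_ph)&=\partial_p\R(y_kh), &
\R(y_k\,\partial_{y_j}h)&=-\delta_{jk}\,\R h.\label{E:one}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{E:zero}, differentiate under the integral sign in $p$, and apply the
fundamental theorem of calculus in $y_j$. Applying \eqref{E:zero} to the
Schwartz function $y_kh$ gives \eqref{E:one}.
\end{proof}

\subsection{Main theorems}

The following are Theorems~2 and~3 of~\cite{KMS}. In each of them, every right
hand side involves only the data and the quantities found in the preceding
lines.

\begin{theorem}\label{T:trans}
A field $F$ with components in $\Sch$ is recovered from $\Dt F$ and
$\Wt_1F,\dots,\Wt_{d-1}F$ by the formulas
\begin{align}
\Phi&=\R^{-1}\bigl(\partial_p\Dt F\bigr),\label{E:t1}\\
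\Rv F&=\omega\,\Dt F+\sum_{k=1}^{d-1}\omega_k
\Bigl(\partial_p\Wt_kF-\R\bigl((\omega_k\cdot x)\Phi\bigr)\Bigr),\label{E:t2}\\
F_j&=\R^{-1}(e_j\cdot\Rv F),\qquad j=1,\dots,d.\label{E:t3}
\end{align}
\end{theorem}

\begin{theorem}\label{T:long}
A field $F$ with components in $\Sch$ is recovered from
$\Dl_1F,\dots,\Dl_{d-1}F$ and $\Wl_1F$ by the formulas
\begin{align}
\Rv\Psi&=\partial_p^2\sum_{k=1}^{d-1}\omega_k\,\Dl_kF,\label{E:l1}\\
\Psi_j&=\R^{-1}(e_j\cdot\Rv\Psi),\qquad j=1,\dots,d,\label{E:l2}\\
\Phi&=\R^{-1}\Bigl(\R\bigl((\omega_1\cdot x)\,\omega_1\cdot\Psi\bigr)
-\partial_p^2\Wl_1F\Bigr),\label{E:l3}\\
F&=\Phi\ast\nabla G+\sum_{j=1}^{d}e_j\,(\Psi_j\ast G).\label{E:l4}
\end{align}
\end{theorem}

No regularity of the maps $\omega\mapsto\omega_k$ is required. The moments
below are computed for one $\omega$ at a time, and each argument of $\R^{-1}$
turns out to be the Radon transform of a fixed Schwartz function.

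\section{Moments of the divergence and proof of
Theorem~\ref{T:trans}}\label{S:trans}

The divergence has the same form in every orthonormal basis, so
\begin{equation}\label{E:Phi}
\Phi=\partial_pu+\sum_{j=1}^{d-1}\partial_{y_j}v_j .
\end{equation}

\subsection{Recovering the divergence}
Integrate \eqref{E:Phi} in $y$. By \eqref{E:zero},
\begin{equation}\label{E:RPhi}
\R\Phi=\partial_p\Dt F .
\end{equation}
Since $\Phi\in\Sch$, formula \eqref{E:FBP} gives \eqref{E:t1}.

\subsection{Recovering the field}
Multiply \eqref{E:Phi} by $y_k$ and integrate in $y$. By \eqref{E:one},
\[
\R(y_k\Phi)=\partial_p\Wt_kF-\Dl_kF .
\]
Solving for $\Dl_kF$ and substituting into \eqref{E:expand} gives \eqref{E:t2}.
Formula \eqref{E:t3} is \eqref{E:FBP} with $h=F_j$. \qed

\section{Moments of $\Psi$ and proof of Theorem~\ref{T:long}}\label{S:long}

By \eqref{E:G} we have $\Delta\varphi=\Phi$, and therefore
\begin{equation}\label{E:Psi}
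\Psi=\Delta F-\nabla\Phi
=\partial_p^2F-\omega\,\partial_p\Phi
+\sum_{j=1}^{d-1}\partial_{y_j}\bigl(\partial_{y_j}F-\omega_j\Phi\bigr).
\end{equation}
In particular, the components of $\Psi$ belong to $\Sch$.

\subsection{Recovering the Laplacian of the solenoidal part}
Integrate \eqref{E:Psi} in $y$. The sum contributes nothing, by \eqref{E:zero},
and \eqref{E:RPhi} gives
\[
\Rv\Psi=\partial_p^2\Rv F-\omega\,\partial_p\R\Phi
=\partial_p^2\bigl(\Rv F-\omega\,\Dt F\bigr).
\]
In view of \eqref{E:expand}, this is \eqref{E:l1}. Formula \eqref{E:l2} is
\eqref{E:FBP} with $h=\Psi_j$.

\subsection{Recovering the field}
Take the scalar product of \eqref{E:Psi} with $y_1\omega_1$ and integrate in
$y$. The term $\omega\,\partial_p\Phi$ is orthogonal to $\omega_1$, and by
\eqref{E:one} only the term $j=1$ of the sum survives. Thus
\[
\R(y_1\,\omega_1\cdot\Psi)
=\partial_p^2\R(y_1v_1)-\R(\partial_{y_1}v_1-\Phi)
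=\partial_p^2\Wl_1F+\R\Phi ,
\]
where the last step uses \eqref{E:zero}. Solving for $\R\Phi$ and applying
\eqref{E:FBP} gives \eqref{E:l3}. Finally, by \eqref{E:G} and \eqref{E:Psi},
\[
F=(\Delta F)\ast G=(\nabla\Phi+\Psi)\ast G=\Phi\ast\nabla G+\Psi\ast G ,
\]
which is \eqref{E:l4}. \qed

\section*{Appendix}

The decay estimates of~\cite[Theorem~1]{KMS} were not used above, but they are
of independent interest. They are the cases $|\gamma|\leq3$ and $|\beta|\leq2$
of the following statement. We cut off the kernel near the origin as
in~\cite{KMS}, and replace the convolution lemma of that paper by Peetre's
inequality.

\begin{proposition}
For all multiindices $\gamma$ and $\beta$, as $|x|\to\infty$,
\[
D^{\gamma}\varphi(x)=\mathcal{O}\bigl(|x|^{1-d-|\gamma|}\bigr),\qquad
|D^{\beta}\Fp(x)|+|D^{\beta}\Fs(x)|=\mathcal{O}\bigl(|x|^{-d-|\beta|}\bigr).
\]
\end{proposition}

\begin{proof}
The weight $w(x)=(1+|x|)^{d-1+|\gamma|}$ satisfies Peetre's inequality
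$w(x)\leq w(z)w(x-z)$, which follows from the triangle inequality. Hence
\begin{equation}\label{E:Peetre}
\|w\,(a\ast b)\|_{L^\infty}\leq\|wa\|_{L^1}\,\|wb\|_{L^\infty}.
\end{equation}
By \eqref{E:G}, $\varphi=\sum_jF_j\ast K_j$, where the locally integrable
function $K_j=\partial G/\partial x_j$ is smooth off the origin and homogeneous
of degree $1-d$. Let $\eta\in C_c^\infty(\mathbb{R}^d)$ equal $1$ near the
origin. Then
\[
D^{\gamma}(F_j\ast K_j)
=(\eta K_j)\ast D^{\gamma}F_j+F_j\ast D^{\gamma}\bigl((1-\eta)K_j\bigr).
\]
In both convolutions, $w$ times the first factor is integrable and $w$ times
the second is bounded. So \eqref{E:Peetre} shows that $wD^{\gamma}\varphi$ is
bounded. The second estimate follows because $\Fp=\nabla\varphi$ and
$\Fs=F-\nabla\varphi$.
\end{proof}

\end{document}
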